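# $T_c$ for dilute Bose gases: a corrected $1/N$ term and the critical mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 2000, the large $N$ result for the interaction shift of the Bose–Einstein transition temperature has been quoted with a relative correction of $-0.527198/N$. We show that this value omits finite infrared terms in three of the five diagrams. The correct value is $-2.148337/N$, which we obtain in closed form. We also compute the critical mass of three-dimensional O($N$) theory one order beyond the known large $N$ limit. Both non-perturbative inputs to $T_c$ through second order in the scattering length are then known at next-to-leading order in $1/N$.

## I. Introduction

Weak repulsion raises the condensation temperature of a uniform Bose gas. Perturbation theory cannot determine by how much, because the shift comes from critical fluctuations. For scattering length $a$ and density $n$, the dilute expansion is [1,2]

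$$
\frac{T_c}{T_0}=1+c_1\,an^{1/3}+\left[c_2'\ln(an^{1/3})+c_2''\right]a^2n^{2/3}+\cdots ,
\tag{1.1}
$$

where $T_0$ is the ideal gas value and $c_2'=19.7518$. The coefficients $c_1$ and $c_2''$ depend on two properties of critical three-dimensional O(2) scalar theory: the shift $\Delta\langle\phi^2\rangle$ caused by the quartic coupling $u$, and the critical mass parameter $r_c$. Lattice simulations give $c_1=1.32(2)$ [3] and $1.29(5)$ [4]. A seven-loop resummation gives $1.27(11)$ [5,6].

The coefficients can be studied analytically by replacing O(2) with O($N$). Baym, Blaizot, and Zinn-Justin found $c_1$ at $N=\infty$ [7]. Arnold and Tomášik [8] added the next order and reported

$$
c_1(N)=\frac{8\pi}{3\zeta(3/2)^{4/3}}\left[1-\frac{A}{N}+O(N^{-2})\right]
\tag{1.2}
$$

with $A=0.527198$. This is the value adopted in the later literature, including the review [9]. Sun compared it with simulations and found that the discrepancy hardly decreases from $N=2$ to $N=4$ [10]. For $r_c$, as far as we know, only the leading large $N$ term has been calculated [6,11].

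We show here that the published $A$ is too small by exactly $16/\pi^2$. The correct coefficient is

$$
\boxed{A=\frac{56\,\zeta(3)-32+16\,Y}{\pi^2}-\frac{34}{15}=2.148337 ,}
\tag{1.3}
$$

where

$$
Y=\int_0^1dx\,\frac{\ln x}{x-1}\,\frac{\operatorname{arsinh}x}{\sqrt{1+x^2}}
=\frac{7\pi^2}{24\sqrt2}\ln(1+\sqrt2)-\frac43L(3,\chi_8)=0.516197
\tag{1.4}
$$

and $L(3,\chi_8)=1-3^{-3}-5^{-3}+7^{-3}+\cdots$. For the critical mass, renormalized in the $\overline{\rm MS}$ scheme at scale $\bar\mu$, we obtain

$$
r_c=\frac{(N+2)u^2}{288\pi^2}\left[\ln\frac{48\bar\mu}{Nu}+1-\frac BN+O(N^{-2})\right],
\tag{1.5}
$$

$$
\boxed{B=\frac{254}{45}+\frac{28\,\zeta(3)-\frac{32}{3}-8Y}{\pi^2}=7.55550 .}
\tag{1.6}
$$

These are exact coefficients of the usual diagrammatic $1/N$ expansion. We do not compute or bound the $N^{-2}$ terms.

The error in Ref. [8] comes from reordering integrals that are not absolutely convergent. Three checks support the correction:

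- One diagram can be evaluated without that reordering, and it differs from the published value by the predicted amount (Sec. III B).
- Another diagram is provably positive, whereas its published value is negative (Sec. III D).
- With the missing terms restored, the contributions of arbitrarily small momenta cancel among the diagrams (end of Sec. III).

At $N=2$ the correction in (1.2) is as large as the leading term, so the apparent rapid convergence of the plain series does not survive. The series is more useful after a rearrangement. Every self-energy diagram contains a factor $N+2$, and the one-loop running of the coupling is governed by $N+8$. Extracting the first factor and expanding in $1/(N+8)$ gives, to the same order,

$$
c_1(N)\simeq\frac{8\pi}{3\zeta(3/2)^{4/3}}\,\frac{N+2}{N+8}\left[1+\frac{6-A}{N+8}\right].
\tag{1.7}
$$

| $N$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
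| Eq. (1.7), corrected $A$ | 0.86 | 1.11 | 1.29 | 1.43 | 1.54 |
| Eq. (1.7), old $A$ | 0.98 | 1.25 | 1.44 | 1.58 | 1.70 |
| Lattice [3,10] | | 1.09(9) | 1.32(2) | | 1.60(10) |
| Seven loops [5,6] | 0.81(9) | 1.07(10) | 1.27(11) | 1.43(11) | 1.54(11) |

The agreement is close, but (1.7) has no controlled error at small $N$ and does not supersede the simulations. The rearrangements $N/(N+A)$ and $(N+2)/(N+2+A)$ of the bracket in (1.2) would give $1.12$ and $1.51$ at $N=2$.

The rest of this section fixes notation. Section II treats the leading order in a way that makes the order of integration explicit. Section III derives (1.3), and Sec. IV derives (1.6). The integrals are evaluated in the Appendix.

### A. The effective theory

Near $T_c$, and at distances beyond the thermal wavelength $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$, the gas is described by the $N=2$ case of [1]

$$
S=\int d^3x\left[\tfrac12|\nabla\phi|^2+\tfrac12r\phi^2+\frac{u}{4!}(\phi^2)^2\right],
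\qquad u=\frac{96\pi^2a}{\lambda^2},
\tag{1.8}
$$

where $\phi$ has $N$ real components. The conventional extension of $c_1$ to general $N$ is

$$
c_1(N)=-\frac{256\pi^3}{\zeta(3/2)^{4/3}}\,\frac{\Delta\langle\phi^2\rangle}{Nu}.
\tag{1.9}
$$

The large $N$ limit is taken at fixed $Nu$. We choose momentum units in which $Nu/48=1$, and write $\int_{\mathbf p}=\int d^3p/(2\pi)^3$.

### B. The shift in terms of the self-energy

At the critical point the inverse propagator is $l^2+\Pi(l)$, with $\Pi(0)=0$, and

$$
\Delta\langle\phi^2\rangle=N\int_{\mathbf l}\left[\frac1{l^2+\Pi(l)}-\frac1{l^2}\right].
\tag{1.10}
$$

Substituting $\Pi=\Pi_1/N+\Pi_2/N^2+\cdots$ gives

$$
\Delta\langle\phi^2\rangle=-\int_{\mathbf l}\frac{\Pi_1}{l^4}
+\frac1N\left[\int_{\mathbf l}\frac{\Pi_1^2}{l^6}-\int_{\mathbf l}\frac{\Pi_2}{l^4}\right]+O(N^{-2}).
\tag{1.11}
$$

Up to logarithms, $\Pi_1$ and $\Pi_2$ are $O(l^2)$ at small $l$ and $O(1)$ at large $l$. The integrals in (1.11) therefore need no regulator. They also prescribe an order of integration: the self-energy is computed first, and $\mathbf l$ is integrated last.

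## II. Leading order in $1/N$, revisited

Replace the quartic term in (1.8) by $\frac12\sigma\phi^2-\frac{3}{2u}\sigma^2$. The $\phi$ propagator is $G_{\mathbf p}=1/p^2$, and the basic bubble is $\frac12\int_{\mathbf l}G_{\mathbf l}G_{\mathbf l+\mathbf p}=1/16p$. Summing chains of bubbles gives the $\sigma$ propagator $-F_p/N$, where

$$
F_p=\left[\frac3{Nu}+\frac1{16p}\right]^{-1}=\frac{16p}{1+p}.
\tag{2.1}
$$

Tuning $r$ to its critical value subtracts each $\phi$ self-energy at zero momentum and removes tadpoles. Thus

$$
\Pi_1(l)=\int_{\mathbf p}F_p\,D_{\mathbf p},
\qquad D_{\mathbf p}\equiv G_{\mathbf l+\mathbf p}-G_{\mathbf p}.
\tag{2.2}
$$

In each momentum integral, the angles are integrated before the magnitude.

Let $f(k)$ be any bounded function that approaches its limits $f(0)$ and $f(\infty)$ at least as fast as some power. We will use two identities throughout:

$$
\int_{\mathbf l}\frac{D_{\mathbf k}}{l^4}=0\qquad(\mathbf k\neq0),
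\tag{2.3}
$$

$$
-\int_{\mathbf l}\frac1{l^4}\int_{\mathbf k}f(k)\,D_{\mathbf k}=\frac{f(0)-f(\infty)}{32\pi^2}.
\tag{2.4}
$$

They show that the $\mathbf l$ and $\mathbf k$ integrations do not commute. This was noticed in Ref. [7], and (2.4) was obtained with a regulator in Ref. [8]. The following proof needs none.

The angular average of $D_{\mathbf k}$ is $g(l/k)/k^2$, where

$$
g(t)=\frac1{2t}\ln\left|\frac{1+t}{1-t}\right|-1,
\qquad
\int_0^\infty dt\,t^{\alpha-2}g(t)=\frac{\pi\tan(\pi\alpha/2)}{2(\alpha-2)}\quad(|\alpha|<1).
\tag{2.5}
$$

Expanding at $\alpha=0$ gives $\int dt\,g/t^2=0$ and $\int dt\,g\ln t/t^2=-\pi^2/8$. The first result proves (2.3), and also $\int_{\mathbf k}D_{\mathbf k}=0$. It lets us write the left side of (2.4) as

$$
-\frac1{4\pi^4}\int_0^\infty\frac{dl}{l}\int_0^\infty\frac{dt}{t^2}\,g(t)\,[f(l/t)-f(l)].
$$

This converges absolutely, since $\int (dl/l)\,|f(l/t)-f(l)|=O(1+|\ln t|)$. By Frullani's formula the $l$ integral is $[f(0)-f(\infty)]\ln t$, which proves (2.4).

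Taking $f=F$ gives the known leading result [7],

$$
\Delta\langle\phi^2\rangle_{\rm LO}=-\frac1{2\pi^2}=-\frac{Nu}{96\pi^2}.
\tag{2.6}
$$

We also need $\Pi_1$ itself. From (2.2) and (2.5),

$$
\frac{d}{dl}\,[\,l\,\Pi_1]=\frac{1}{2\pi^2}\,{\rm PV}\!\int_0^\infty dp\,\frac{F_p\,l^2}{p^2-l^2}=\frac8{\pi^2}\,l^2h(l),
\qquad h(l)\equiv\frac{\ln l}{l^2-1}.
$$

Integrating,

$$
\Pi_1(l)=\frac{8l^2}{\pi^2}\int_0^1dt\,t^2h(lt)
\;\xrightarrow[l\to\infty]{}\;\frac8{\pi^2}(\ln l-1).
\tag{2.7}
$$

## III. The $1/N$ correction

We use the diagram labels of Ref. [8]. Diagram a is the $\Pi_1^2$ term of (1.11). The other four make up $\Pi_2$:

- (b) the leading self-energy with a corrected $\phi$ line;
- (c) two crossed $\sigma$ lines;
- (d) three $\sigma$ lines ending on a closed $\phi$ triangle;
- (e) the leading self-energy with a corrected $\sigma$ line.

Let $k_\pm=|\mathbf p\pm\mathbf q|$. The closed triangle equals $T=1/(8pqk_-)$, and

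$$
\begin{aligned}
\Pi_{\rm b}&=-\int_{\mathbf p}F_p\left[\frac{\Pi_1(|\mathbf l+\mathbf p|)}{|\mathbf l+\mathbf p|^4}-\frac{\Pi_1(p)}{p^4}\right],\\
\Pi_{\rm c}&=-\int_{\mathbf{pq}}F_pF_q\left[G_{\mathbf l+\mathbf p}G_{\mathbf l+\mathbf q}G_{\mathbf l+\mathbf p+\mathbf q}-G_{\mathbf p}G_{\mathbf q}G_{\mathbf p+\mathbf q}\right],\\
\Pi_{\rm d}&=\int_{\mathbf{pq}}F_pF_qF_{k_-}T\left[G_{\mathbf l+\mathbf p}G_{\mathbf l+\mathbf q}-G_{\mathbf p}G_{\mathbf q}\right],\\
\Pi_{\rm e}&=-\int_{\mathbf p}F_p^2\,\Sigma_1(p)\,D_{\mathbf p}.
\end{aligned}
\tag{3.1}
$$

Here $\Sigma_1/N$ is the first correction to the bubble $1/16p$. The bracket in (1.11) is $\delta_{\rm a}+\cdots+\delta_{\rm e}$, where $\delta_{\rm a}=\int_{\mathbf l}\Pi_1^2/l^6$ and $\delta_i=-\int_{\mathbf l}\Pi_i/l^4$ for the other four diagrams.

It is easiest to integrate over $\mathbf l$ first. Equations (2.3) and (2.4) tell us what this loses.

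> *Rule: Write each propagator carrying $\mathbf l$ as $G_{\mathbf k}+D_{\mathbf k}$. The terms linear in $D$ have the form $\int_{\mathbf k}f(k)D_{\mathbf k}$ and contribute $[f(0)-f(\infty)]/32\pi^2$. If the remaining terms converge absolutely, their contribution equals the result of integrating the whole diagram over $\mathbf l$ first.*

The last statement holds because, by (2.3), the linear terms give zero when $\mathbf l$ is integrated first.

To test convergence, note that $|D_{\mathbf p}|\le{\rm const}\times l/p^3$ for $l<p/2$, and that $|D_{\mathbf p}|\le G_{\mathbf l+\mathbf p}+G_{\mathbf p}$ everywhere. Splitting the integral at $l\sim p$ and $l\sim q$ gives

$$
\int_{\mathbf l}\frac{|D_{\mathbf p}D_{\mathbf q}|}{l^4}\le{\rm const}\times\frac{1+|\ln(p/q)|}{p^2q^2k_-}.
\tag{3.2}
$$

The logarithm comes from $l$ between $p$ and $q$. The factor $1/k_-$ accounts for the merging of the two poles.

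Every nonzero $f(0)$ below is a multiple of

$$
X\equiv\int_{\mathbf q}\frac{F_q^2}{q^4}=\frac{128}{\pi^2},
\qquad \frac{X}{32\pi^2}=\frac14\cdot\frac{16}{\pi^4}.
\tag{3.3}
$$

We abbreviate $\zeta_n=\zeta(n)$, $p_>=\max(p,q)$, $x=\min(p,q)/p_>$, and

$$
w(x)=\int_0^\infty\frac{dp}{(1+p)(1+xp)}=\frac{\ln x}{x-1},
\qquad s(x)=\frac{\operatorname{arsinh}x}{\sqrt{1+x^2}}.
\tag{3.4}
$$

The moments of $w$ are $\int_0^1x^nw\,dx=\zeta_2-\sum_{j=1}^n j^{-2}$.

### A. Diagram a

The Mellin transforms of $h$ and $w$ are $\pi^2/[4\sin^2(\pi\alpha/2)]$ and $\pi^2/\sin^2(\pi\alpha)$. The convolution theorem then gives

$$
\int_0^\infty dl\,h(l)\,h(xl)=\frac{\pi^2}{4}\,w(x).
\tag{3.5}
$$

Inserting (2.7) twice,

$$
\delta_{\rm a}=\frac{16}{\pi^4}\int_0^1dt\,t^4\int_0^1dx\,x^2w
=\frac{16}{\pi^4}\cdot\frac15\left(\zeta_2-\frac54\right).
\tag{3.6}
$$

This agrees with Ref. [8].

### B. Diagram b

This diagram can be evaluated without the Rule, and so provides a test of it. The two terms of $\Pi_{\rm b}$ converge separately. Shifting $\mathbf p$ in the first gives

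$$
\delta_{\rm b}=\int_{\mathbf k}\frac{\Pi_1(k)}{k^4}\,\Phi(k),
\qquad
\Phi(k)=\int_{\mathbf l}\frac{F_{|\mathbf k+\mathbf l|}+F_{|\mathbf k-\mathbf l|}-2F_k}{2l^4}.
\tag{3.7}
$$

This double integral converges absolutely. With absolute values inserted, the $\mathbf l$ integral is $O(|\ln k|)$ at small $k$ and bounded at large $k$.

To find $\Phi$, use

$$
F_k=16-\frac{32}{\pi}\int_0^\infty\frac{M^2\,dM}{(1+M^2)(k^2+M^2)},
\qquad
\int_{\mathbf l}\frac{\cos(\mathbf l\cdot\mathbf y)-1}{l^4}=-\frac{y}{8\pi}.
$$

The $\mathbf l$ integration thus multiplies the position-space propagator $e^{-My}/4\pi y$ by $-y/8\pi$. This is the same as applying $(8\pi)^{-1}\partial_M$, so

$$
\Phi(k)=\frac8{\pi^2}\int_0^\infty\frac{M^3\,dM}{(1+M^2)(k^2+M^2)^2}
=\frac8{\pi^2}\left[h(k)+\tfrac12kh'(k)\right].
\tag{3.8}
$$

Now use (2.7) and (3.5), integrating by parts first in $k$ and then in $t$:

$$
\delta_{\rm b}=\frac8{\pi^4}\int_0^1dt\,t^2\left[w-\tfrac12(tw)'\right]
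=\frac{16}{\pi^4}\left(\zeta_2-\frac32\right).
\tag{3.9}
$$

Reference [8] has $\zeta_2-\frac54$ in place of $\zeta_2-\frac32$. There the inner $\Pi_1$ is written as an integral over $\mathbf q$, and the resulting triple integral is taken to be absolutely convergent. However, when $\mathbf l$ and $\mathbf p+\mathbf q$ are both small, its integrand reduces to

$$
\frac{F_p^2}{p^4}\,\frac{D_{\mathbf p+\mathbf q}}{l^4}.
$$

This has degree $-6$ in six variables, so the integral of its absolute value diverges logarithmically. It is the structure in (2.4), with $f_{\rm b}(0)=-X$. By (3.3), it accounts exactly for the missing $-\frac14$.

The mass regulator of Ref. [8] would retain this term if it were removed last. With $l^4$ replaced by $(l^2+M^2)^2$, the left side of (2.3) becomes $-M/[8\pi k^2(k^2+M^2)]$. As $M\to0$ this vanishes at each $k\ne0$, but as a distribution it tends to $-(2\pi)^3\delta^{3}(\mathbf k)/32\pi^2$. In diagrams b, c and d, Ref. [8] takes the limit at fixed $\mathbf p$ and $\mathbf q$.

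### C. Diagram c

The terms linear in $D$ give

$$
f_{\rm c}(k)=-\int_{\mathbf q}\frac{F_q\,[F_{|\mathbf k-\mathbf q|}+2F_k]}{q^2\,|\mathbf k-\mathbf q|^2}.
\tag{3.10}
$$

The $F_k$ term is $O(k\ln k)$ at small $k$, and the whole expression is $O(1/k)$ at large $k$. Hence $f_{\rm c}(0)=-X$ and $f_{\rm c}(\infty)=0$.

For the terms with two or three $D$'s, the $\mathbf l$ integral of the absolute value is homogeneous of degree $-7$ in $(\mathbf p,\mathbf q)$. The inequalities leading to (3.2) bound its singularities, up to logarithms, by $p^{-3}$, $q^{-3}$, $k_+^{-2}$ and $k_-^{-1}$. The factor $F_pF_q$ makes the first two integrable. It also gives convergence when all momenta shrink together. The degree $-7$ gives convergence at large momenta, so the Rule applies.

By (A5), the angular average of the $\mathbf l$ integral is $(xs)'/(8p_>^7x^2)$. Integrating over $p_>$ with (3.4) and then using (A7),

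$$
\delta_{\rm c}=\frac{16}{\pi^4}\left[\int_0^1dx\,x\,w\,(xs)'-\frac14\right]
=\frac{16}{\pi^4}\left(\frac Y2+\frac{\zeta_2}{8}-\frac14\right).
\tag{3.11}
$$

### D. Diagram d

The weight in $\Pi_{\rm d}$ simplifies to

$$
F_pF_qF_{k_-}T=\frac{512}{(1+p)(1+q)(1+k_-)}.
\tag{3.12}
$$

The singularity of the triangle has cancelled the zero of $F_p$ at $p=0$. The two terms linear in $D$ give

$$
f_{\rm d}(p)=\frac{1024}{1+p}\int_{\mathbf q}\frac1{q^2(1+q)(1+k_-)},
\qquad f_{\rm d}(0)=4X,\quad f_{\rm d}(\infty)=0.
\tag{3.13}
$$

The $D_{\mathbf p}D_{\mathbf q}$ term converges absolutely by (3.2). Its $\mathbf l$ integral is given in (A2).

Take $p$, $q$ and $k=k_-$ as variables. Then $\int_{\mathbf{pq}}=(8\pi^4)^{-1}\int_\triangle pqk$, where $\int_\triangle$ means $\int dp\,dq\,dk$ over lengths that form a triangle. With

$$
K_1=\int_\triangle\frac{p^2+q^2-k^2}{p^2q^2(1+p)(1+q)(1+k)}=7\zeta_2-7\zeta_3-2
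\tag{3.14}
$$

from the Appendix, we find

$$
\delta_{\rm d}=\frac{16}{\pi^4}\left(-\frac{K_1}{4}+1\right)
=\frac{16}{\pi^4}\left[\frac74(\zeta_3-\zeta_2)+\frac32\right].
\tag{3.15}
$$

The sign can be checked independently. By (3.12), the unsubtracted self-energy is a two-loop graph whose five lines are each $1/p^2$ or $1/(1+p)$. Both functions have positive Fourier transforms, so the graph is positive in position space. In momentum space it is therefore largest at $l=0$. It follows that $\Pi_{\rm d}\le0$ and $\delta_{\rm d}\ge0$.

The bracket in (3.15) is $+0.725$, as required. The value in Ref. [8] corresponds to $-K_1/4=-0.275$, which violates this inequality.

### E. Diagram e

The bubble is corrected by a self-energy insertion, by a $\sigma$ exchange across it, and by two triangles joined by two $\sigma$ lines. In terms of the integrals $U$ and $H$ of the Appendix,

$$
\Sigma_1(p)=-\int_{\mathbf q}F_q\left(U+\tfrac12H\right)+\frac12\int_{\mathbf q}F_qF_{k_-}T^2.
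\tag{3.16}
$$

The $U$ term comes from reordering $-\int_{\mathbf l}G_{\mathbf l+\mathbf p}\Pi_1(l)/l^4$. This reordering is allowed: $F_q$ suppresses the region $l\sim q\to0$, and $G_{\mathbf l+\mathbf p}$ suppresses $l\sim q\to\infty$.

The averages (A5) give

$$
f_{\rm e}(p)\equiv-F_p^2\Sigma_1
=\frac{32}{(1+p)^2}\int_{\mathbf q}\frac{F_q}{q^2p_>}\left(\frac x3+s\right)
-\frac{2}{(1+p)^2}\int_{\mathbf q}\frac{F_qF_{k_-}}{q^2k_-^2}.
\tag{3.17}
$$

At large $p$ this is $O(p^{-2})$. At small $p$,

$$
f_{\rm e}(p)=-2X-\frac{64}{3\pi^2}F_p\ln p+O(p).
$$

The logarithm checks the normalization. The non-analytic part of the $\sigma$ propagator scales as $p^{3-2/\nu}$, and we recover the known exponent $\nu=1-32/(3\pi^2N)$ [12].

Equation (2.4) now gives

$$
\delta_{\rm e}=\frac{16}{\pi^4}\left(-\frac12\right),
\tag{3.18}
$$

in agreement with Ref. [8].

### Total

The table lists $\delta_i$ in units of $16/\pi^4$. Equivalently, it lists the contributions to $\Delta\langle\phi^2\rangle$ in units of $u/3\pi^4$.

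| Diagram | Ref. [8] | Missing term | $f(0)$ |
|---|---|---|---|
| a | $\frac15(\zeta_2-\frac54)$ | $0$ | $0$ |
| b | $\zeta_2-\frac54$ | $-\frac14$ | $-X$ |
| c | $\frac12Y+\frac18\zeta_2$ | $-\frac14$ | $-X$ |
| d | $\frac74(\zeta_3-\zeta_2)+\frac12$ | $+1$ | $+4X$ |
| e | $-\frac12$ | $0$ | $-2X$ |

The corrected sum is

$$
\Delta\langle\phi^2\rangle_{\rm NLO}=\frac{u}{3\pi^4}\left[\frac74\zeta_3-\frac{17}{40}\zeta_2+\frac Y2-1\right].
\tag{3.19}
$$

Dividing by (2.6) gives $-A/N$, with $A$ as in (1.3).

The last column of the table sums to zero, for a physical reason. Exchange of two $\sigma$'s with momenta of order $Nu$ generates a local $(\phi^2)^2$ vertex, with weight $-2X$ from diagrams b and c. Bubble chains screen each of its two $\phi^2$ factors, multiplying the vertex by $(1-F_p/16p)^2$. As $p\to0$ this factor becomes $1-2+1=0$. The three terms are diagrams b and c together, diagram d, and diagram e. Reference [8] kept only the last of them.

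## IV. The critical mass

The mass $r_c$ can be read off from the large $l$ behavior of $\Pi(l)$, which lets us stay in three dimensions. The theory is super-renormalizable, so only the mass term, the full tadpole and the two-loop sunset survive as $l\to\infty$.

In $d=3-\epsilon$ the massless sunset integral has the standard value $(16\pi^2)^{-1}[\frac1{2\epsilon}+\ln(\bar\mu/l)+\frac32]$. It enters the self-energy with coefficient $-(N+2)u^2/18$. Dimensional regularization also sets $\langle\phi^2\rangle=\Delta\langle\phi^2\rangle$. After the pole is subtracted,

$$
\Pi(l)=r_c+\frac{(N+2)u}{6N}\Delta\langle\phi^2\rangle
+\frac{(N+2)u^2}{288\pi^2}\left(\ln\frac l{\bar\mu}-\frac32\right)+o(1).
\tag{4.1}
$$

We will show that, for a constant $P$,

$$
\Pi_2(l)=2\Pi_1(l)+\frac8{\pi^2}P+o(1).
\tag{4.2}
$$

Inserting (2.7), (4.2) and the result of Sec. III into (4.1) then gives (1.5), with

$$
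B=\tfrac12A-P.
\tag{4.3}
$$

The leading term of (1.5) agrees with Eq. (25) of Ref. [6], which was derived entirely in dimensional regularization.

### A. Diagram b

Here $\Pi_{\rm b}(\infty)=-\int_{\mathbf k}(16-F_k)\Pi_1(k)/k^4$. Using (2.7) and

$$
\int_0^\infty dk\,\frac{h(kt)}{1+k}=\frac{\pi^2}{4(1+t)}+\frac{\ln^2t}{2(1-t^2)},
$$

the contribution to $P$ is

$$
P_{\rm b}=1-2\ln2-\frac{7\zeta_3-8}{\pi^2}.
\tag{4.4}
$$

### B. Diagram c

Write $F_q=16-16/(1+q)$. For the constant part, the $\mathbf q$ integral gives $1/8p$. Since $-16F_p/8p=2(F_p-16)$ and $\int_{\mathbf p}D_{\mathbf p}=0$, this part is exactly $2\Pi_1(l)$. It completes the factor $N+2$ required by the logarithm in (4.1).

In the other part, the $l$-dependent term is bounded by $32\int_{\mathbf q}G_{\mathbf l+\mathbf q}/[q(1+q)]$, which vanishes as $l\to\infty$. The subtraction term leaves

$$
P_{\rm c}=-\frac4{\pi^2}\int_0^1dx\left(1+\frac1x\right)w\,\ln\frac{1+x}{1-x}
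=-2\ln2-\frac{7\zeta_3}{\pi^2}.
\tag{4.5}
$$

### C. Diagrams d and e

The unsubtracted parts of both diagrams vanish at large $l$. For d this follows from the Riemann–Lebesgue lemma, since the graph is positive and integrable in position space. For e it follows from $f_{\rm e}=O(p^{-2})$.

The subtraction term of diagram d contributes $-8K_2/\pi^2$ to $P$. The second term of (3.17) contributes $+8K_3/\pi^2$. Here

$$
K_2=\int_\triangle\frac{k}{pq(1+p)(1+q)(1+k)},
\qquad
K_3=\int_\triangle\frac{1}{p(1+p)^2(1+q)(1+k)}.
\tag{4.6}
$$

By (A9) and (A10), their combined contribution is

$$
\frac8{\pi^2}(K_3-K_2)=\frac{14\zeta_3}{\pi^2}+4\ln2-\frac{20}{3}.
\tag{4.7}
$$

For the first term of (3.17), the regions $q<p$ and $p<q$ together give

$$
\int_0^\infty d\rho\left[\frac{x\rho}{(1+\rho)^2(1+x\rho)}+\frac{\rho}{(1+x\rho)^2(1+\rho)}\right]=1+\frac1x-w,
$$

where $\rho=p_>$. Using (A6), the contribution to $P$ is

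$$
-\frac{16}{\pi^2}\int_0^1dx\left(\frac x3+s\right)\left(1+\frac1x-w\right)
=-\frac{10}{9}+\frac{16Y-\frac{40}3}{\pi^2}.
\tag{4.8}
$$

### Total

The $\ln2$ and $\zeta_3$ terms cancel in the sum of (4.4), (4.5), (4.7) and (4.8), leaving

$$
P=-\frac{61}{9}+\frac{16}{\pi^2}\left(Y-\frac13\right)=-6.48133.
\tag{4.9}
$$

Together with (4.3), this proves (1.6).

For comparison with simulations, re-expand (1.5) as in (1.7). Its bracket becomes

$$
\ln\frac{48\bar\mu}{(N+8)u}+1+\frac{8-B}{N+8}.
$$

At $\bar\mu=u/3$ this gives $10^3r_c/u^2=1.71$, $2.13$ and $2.80$ for $N=1$, $2$ and $4$. The lattice values are $1.505(1)$ and $1.902(5)$ [13], and $2.558(16)$ [10]. The excess falls from 14% to 9% over this range.

For $N=2$ and $\bar\mu=u/3$, the matching relation of Ref. [2], with its perturbative constant evaluated numerically, reads

$$
c_2''=77.2+\tfrac74c_1^2-c_2'\left[72\pi^2\frac{r_c}{u^2}+96\pi^2\frac{\Delta\langle\phi^2\rangle}{u}\right].
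\tag{4.10}
$$

The two re-expanded formulas give the analytic estimate $c_2''\approx72$, compared with $75.7(4)$ from lattice input [2]. The caution stated after (1.7) applies here too.

## Appendix: Evaluation of the integrals

### 1. One-loop integrals

The results of this subsection appear in, or follow directly from, Ref. [8]. That paper adapted the inversion method from Ref. [14].

Under $\tilde{\mathbf l}=\mathbf l/l^2$, and similarly for $\mathbf p$ and $\mathbf q$, one has $d^3l=d^3\tilde l/\tilde l^6$ and $G_{\mathbf l+\mathbf p}=\tilde l^2\tilde p^2G_{\tilde{\mathbf l}+\tilde{\mathbf p}}$. The triangle becomes a bubble:

$$
T\equiv\int_{\mathbf l}G_{\mathbf l}G_{\mathbf l+\mathbf p}G_{\mathbf l+\mathbf q}
=\frac{\tilde p^2\tilde q^2}{8|\tilde{\mathbf p}-\tilde{\mathbf q}|}=\frac1{8pqk_-}.
\tag{A1}
$$

Using (2.3), the same substitution turns $U\equiv\int_{\mathbf l}D_{\mathbf p}D_{\mathbf q}/l^4$ into

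$$
\tilde p^2\tilde q^2\int_{\tilde{\mathbf l}}\left[\tilde l^2G_{\tilde{\mathbf l}+\tilde{\mathbf p}}G_{\tilde{\mathbf l}+\tilde{\mathbf q}}-\tilde l^{-2}\right].
$$

With $\mathbf v=(\tilde{\mathbf p}+\tilde{\mathbf q})/2$, write

$$
\tilde l^2=\tfrac12\left(|\tilde{\mathbf l}+\tilde{\mathbf p}|^2+|\tilde{\mathbf l}+\tilde{\mathbf q}|^2\right)-2\mathbf v\cdot(\tilde{\mathbf l}+\mathbf v)+\tilde{\mathbf p}\cdot\tilde{\mathbf q}.
$$

The first piece cancels $\tilde l^{-2}$ on integration, and the second is odd about $-\mathbf v$. Only the last survives. With $z=\hat{\mathbf p}\cdot\hat{\mathbf q}$,

$$
U(\mathbf p,\mathbf q)=\frac{z}{8p^2q^2k_-}.
\tag{A2}
$$

Next let $R(\mathbf l)=G_{\mathbf l+\mathbf p}G_{\mathbf l+\mathbf q}G_{\mathbf l+\mathbf p+\mathbf q}$, and define

$$
H=\int_{\mathbf l}\frac{R(\mathbf l)}{l^2},\qquad C=\int_{\mathbf l}\frac{R(\mathbf l)-R(0)}{l^4}.
$$

The identity $2\mathbf p\cdot\mathbf q=l^2+|\mathbf l+\mathbf p+\mathbf q|^2-|\mathbf l+\mathbf p|^2-|\mathbf l+\mathbf q|^2$ reduces these to $T$ and $U$:

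$$
H=\frac1{8p^2q^2z}\left(\frac1{k_-}-\frac1{k_+}\right),
\tag{A3}
$$

$$
\begin{aligned}
C&=\frac{H+U(\mathbf p,\mathbf q)-U(\mathbf p,\mathbf p+\mathbf q)-U(\mathbf q,\mathbf p+\mathbf q)}{2\mathbf p\cdot\mathbf q}\\
&=\frac{1+z^{-2}}{16p^3q^3}\left(\frac1{k_-}-\frac1{k_+}\right)+\frac{z-z^{-1}}{8p^2q^2k_+^3}.
\end{aligned}
\tag{A4}
$$

We average over $z$ term by term, taking principal values at $z=0$. The first term in the last line is odd and drops out. For $p_>=1$, the elementary averages are

$$
\left\langle\frac z{k_-}\right\rangle=\frac x3,\quad
\left\langle\frac1{zk_\pm}\right\rangle=\mp s,\quad
\left\langle\frac1{k_+^3}\right\rangle=\frac1{1-x^2},\quad
\left\langle\frac z{k_+^3}\right\rangle=-\frac x{1-x^2}.
$$

Using $1+x^2=k_+^2-2xz$ and $(xs)'=(x+s)/(1+x^2)$, we obtain

$$
\langle U\rangle=\frac{x}{24p^2q^2p_>},\qquad
\langle H\rangle=\frac{s}{4p^2q^2p_>},\qquad
\langle C\rangle=\frac{(xs)'}{8p_>^7x^2}.
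\tag{A5}
$$

### 2. Integrals containing $s(x)$

Substitute $x=\sinh\theta$, and set $\theta_0=\ln(1+\sqrt2)$. Landen's dilogarithm value,

$$
{\rm Li}_2(\sqrt2-1)-{\rm Li}_2(1-\sqrt2)=\frac{\pi^2}{8}-\frac{\theta_0^2}{2},
$$

gives $\int_0^{\theta_0}\theta\,d\theta/\sinh\theta=\pi^2/8-\theta_0^2/2$. Therefore

$$
\int_0^1dx\left(1+\frac1x\right)s=\frac{\pi^2}{8}.
\tag{A6}
$$

From $s'=(1-xs)/(1+x^2)$ it follows that

$$
\frac{x(xs)'}{1-x}=\frac{1+s}{2(1-x)}-\frac12[(1+x)s]'.
$$

Multiply by $-\ln x$ and integrate the last term by parts. Since $Y=\int_0^1ws\,dx$,

$$
\int_0^1dx\,x\,w\,(xs)'=\frac{\zeta_2+Y}{2}-\frac{\pi^2}{16}=\frac Y2+\frac{\zeta_2}{8}.
\tag{A7}
$$

Reference [8] evaluates the convergent integral on the left as

$$
\frac{\pi^2}{48}\left[1+\frac7{\sqrt2}\ln(1+\sqrt2)\right]-\frac23L(3,\chi_8).
$$

This supplies the closed form in (1.4). It is the only integral we take from that paper without rederiving it.

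### 3. Integrals over triangles

Define

$$
W_{abc}=\int_\triangle\frac1{(p+a)(q+b)(k+c)}.
$$

Only differences of these integrals occur, and the differences converge. Exponentiate the denominators and use

$$
\int_\triangle e^{-\alpha p-\beta q-\gamma k}=\frac2{(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)}.
$$

Integrating over the overall scale gives, up to a common constant,

$$
W_{abc}=-2\int_{\alpha+\beta+\gamma=1}d\alpha\,d\beta\,\frac{\ln(a\alpha+b\beta+c\gamma)}{(1-\alpha)(1-\beta)(1-\gamma)}.
\tag{A8}
$$

When the logarithm depends only on $\alpha$, the $\beta$ integral leaves the weight $\omega(\alpha)=-4\ln\alpha/(1-\alpha^2)$. Hence

$$
\begin{aligned}
W_{001}-W_{111}&=-\int_0^1\omega\ln\alpha\,d\alpha=7\zeta_3,\\
W_{011}-W_{111}&=-\int_0^1\omega\ln(1-\alpha)\,d\alpha=\frac{21}4\zeta_3-\frac{\pi^2}{2}\ln2,\\
-\partial_aW_{a11}\big|_{a=1}&=\int_0^1\omega\,\alpha\,d\alpha=\zeta_2.
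\end{aligned}
\tag{A9}
$$

Partial fractions now give

$$
K_2=4\zeta_2-W_{001}+2W_{011}-W_{111},
\qquad
K_3=W_{011}-W_{111}-\zeta_2.
\tag{A10}
$$

The term $4\zeta_2=4\int_0^1w\,dx$ comes from the 1 in $k/(1+k)=1-1/(1+k)$.

Finally, the integrand of $K_1$ equals

$$
\left[\frac1{(1+p)(1+q)}-\frac1{pq}\right]\frac1{1+k}
+\frac1{p^2q^2}\left[\frac{p+q-1}{1+k}+\frac{1-k}{(1+p)(1+q)}\right].
$$

The first part integrates to $W_{111}-W_{001}=-7\zeta_3$. In the second, use the symmetry $p\leftrightarrow q$, set $(p,q,k)=\rho\,(1,x,y)$, and integrate over $\rho$. The result is

$$
2\int_0^1\frac{dx}{x^2}\int_{1-x}^{1+x}dy\,\big[x(x+y)\,w(x)-(1+x+y)\ln y\big].
$$

The $w$ term is $4\int_0^1(1+x)w\,dx=8\zeta_2-4$. Expanding $\ln y$ about $y=1$, the other term is

$$
2\sum_{n\ge1}\left[\frac1{n^2(2n+1)}+\frac1{n(2n+1)^2}-\frac1{n(4n^2-1)}\right]=2-\zeta_2.
$$

The three pieces add to $7\zeta_2-7\zeta_3-2$, which is (3.14).
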